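\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}

\newcommand{\T}{\mathbf{T}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\bv}{\mathsf{v}}
\newcommand{\bw}{\mathsf{w}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bZ}{\mathsf{Z}}

\begin{document}

\title{The degree 0 equivariant vertex\\ and projective toric 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Overview}

The degree 0 equivariant vertex $\bW$ of Donaldson-Thomas theory is a
weighted sum over finite 3-dimensional partitions. The weights are rational
functions of $s_1,s_2,s_3$. Maulik, Nekrasov, Okounkov, and Pandharipande
proved in \cite{MNOP2} that $\bW$ is an explicit power of the MacMahon
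function. We give a short proof of their formula.

The difficult step is to show that the coefficients of $s_1s_2s_3\log\bW$
are polynomials. We deduce this from the fact that the degree 0 invariants of
a projective toric 3-fold are numbers. For $\proj^3$ and for the
$\proj^1$-bundles over $\proj^2$, that fact gives two linear functional
equations for $\log\bW$. A rational function has only finitely many poles,
and the two equations then leave room only for simple poles on the coordinate
planes.

The proof quotes two results: the localization formula in which $\bW$
originates, and MacMahon's count of 3-dimensional partitions. The rest is
elementary algebra and is given in full in Section \ref{vertex}. Relative
moduli spaces, rubber integrals, the Hilbert-Chow morphism, factorization,
and wall-crossing are not used.

In Section \ref{toric}, we derive the absolute and relative degree 0 formulas
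of \cite{MNOP2} for toric 3-folds.

\subsection{Earlier work}

In \cite{MNOP2}, the poles of $\log\bW$ are controlled by the relative theory
of $\proj^1\times\com^2$, a proper map built from the Hilbert-Chow morphism,
and a topological recursion for rubber integrals. Okounkov's proof of the
$K$-theoretic refinement \cite[Section 3.5]{Ok} controls them by a
factorization property of sheaves on the symmetric products of $\com^3$.
The degree 0 series of a general projective 3-fold has been determined by
homotopy methods \cite{Li}, by algebraic cobordism \cite{LP}, by
wall-crossing to Fulton-MacPherson spaces \cite{Nes}, and by a Hopf algebra
of 0-cycles \cite{Beh}. The last approach also avoids relative theory. For
the Calabi-Yau case, see \cite{BF}.

Our contribution is the pole analysis of Section \ref{poles}, which requires
no geometric construction. It has two precedents in other subjects. Nakajima
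and Yoshioka obtained the regularity of $\varepsilon_1\varepsilon_2\log Z$
for instanton partition functions from blow-up equations
\cite[Theorem 4.4]{NY}. Knopp restricted the poles of rational period
functions by moving them with the functional equations \cite{Kn}.

The final step, which identifies a cubic polynomial by a divisibility
property and the Calabi-Yau specialization, is taken from \cite{MNOP2}. The
two facts it needs, Lemmas \ref{cy} and \ref{div} below, are due to
\cite{MNOP1} and \cite{MNOP2} respectively. We prove both by shortened forms
of the original arguments.

\section{The vertex in degree 0}
\label{vertex}

\subsection{Summary}

A finite 3-dimensional partition is a finite subset
$\pi\subset\Z_{\geq0}^3$ which is downward closed in the coordinatewise
order. For Laurent polynomials in $t_1,t_2,t_3$, a bar denotes the involution
$t_i\mapsto t_i^{-1}$. Let
$$Q=\sum_{k\in\pi}t^k,\qquad P=(1-t_1)(1-t_2)(1-t_3),\qquad
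\kappa=t_1t_2t_3 .$$
The vertex character and the vertex measure of $\pi$ are
\begin{equation}
\label{defv}
\bV_\pi=Q-\frac{\bar Q}{\kappa}+\frac{Q\bar QP}{\kappa}
=\sum_{k\in\Z^3}\bv_k\,t^k,\qquad
\bw(\pi)=\prod_{k\neq0}(s,k)^{-\bv_k},
\end{equation}
where $(s,k)=s_1k_1+s_2k_2+s_3k_3$. The coefficient $\bv_0$ is zero, see
Lemma \ref{cy}. The series to be evaluated, written
$\bW(\emptyset,\emptyset,\emptyset)$ in \cite{MNOP2}, is
$$\bW(s)=\sum_\pi\bw(\pi)\,q^{|\pi|}.$$
MacMahon's formula \cite[Section 7.20]{St} states
$$\sum_\pi q^{|\pi|}=M(q),\qquad M(q)=\prod_{n\geq1}(1-q^n)^{-n}.$$

\begin{tm}
\label{main}
We have $\bW(s)=M(-q)^{-\rho(s)}$, where
$$\rho(s)=\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{s_1s_2s_3}.$$
\end{tm}

We will study the coefficients of
$$\log\bW=\sum_{n\geq1}F_n\,q^n$$
one at a time. Each $F_n$ is a polynomial without constant term in the
measures of the nonempty partitions. Three properties follow from the
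definitions. The function $F_n$ is symmetric in $s_1,s_2,s_3$. It is
homogeneous of degree 0, since $\bV_\pi(1,1,1)=0$. Its denominator is a
product of linear forms with integer coefficients.

\subsection{Localization}

Let $X$ be a nonsingular, projective, toric 3-fold with torus $\T$. Write
$s^\alpha=(s^\alpha_1,s^\alpha_2,s^\alpha_3)$ for the tangent weights at the
fixed point $X_\alpha$. The Hilbert scheme $I_n(X,0)$ of $n$ points is
projective and has a virtual class of dimension 0 \cite{Th,MNOP1}. Let
$$\bZ_{DT}(X;q)_0=\sum_{n\geq0}q^n\deg\,[I_n(X,0)]^{vir}\ \in\ 1+q\,\Z[[q]].$$
A $\T$-fixed subscheme of finite length consists of one partition at each
$X_\alpha$. The virtual localization formula \cite{GP}, computed in
\cite[Section 4]{MNOP1}, reads
\begin{equation}
\label{loc}
\bZ_{DT}(X;q)_0=\prod_\alpha\bW(s^\alpha).
\end{equation}
The sign convention for the weights does not matter, as $\bW(-s)=\bW(s)$.

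Fix $n$, let $F=F_n$, and write $x,y,z$ for $s_1,s_2,s_3$. We use only one
consequence of \eqref{loc}: the sum $\sum_\alpha F(s^\alpha)$ is a constant.
Its value will not be needed.

First, let $X=\proj^3$ be the space of lines in the representation with
weights $0,x,y,z$. We obtain
\begin{multline}
\label{A}
F(x,y,z)+F(-x,y-x,z-x)\\
+F(x-y,-y,z-y)+F(x-z,y-z,-z)\ \in\ \Q .
\end{multline}

Next, let $\proj^2$ be the space of lines in the representation with weights
$0,y,z$. For $m\in\Z$, let $L$ be $\oh(-m)$ twisted by the character of
weight $x$. The weights of $L$ at the three fixed points are $x$, $x+my$, and
$x+mz$. The toric 3-fold $X=\proj(L\oplus\oh)$ has two fixed points, with
opposite fiber weights, over each of them. In terms of
$$E(x,y,z)=F(x,y,z)+F(-x,y,z),$$
we obtain, for every $m$,
\begin{equation}
\label{B}
E(x,y,z)+E(x+my,-y,z-y)+E(x+mz,y-z,-z)\ \in\ \Q .
\end{equation}

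\subsection{Poles}
\label{poles}

A rational function has a {\em pole} along a plane if the equation of the
plane divides its reduced denominator. Otherwise, it is {\em regular} along
the plane.

\begin{lm}
\label{even}
The function $E$ is a polynomial in $x$ over the field $\Q(y,z)$.
\end{lm}

\begin{proof}
Consider
$$E(x,y,z),\qquad E(x,-y,z-y),\qquad E(x,y-z,-z)$$
as rational functions of the single variable $x$ over $\Q(y,z)$. Suppose the
first has a pole at $x=\xi$. By \eqref{B}, for every $m\in\Z$, either the
second has a pole at $\xi+my$ or the third has a pole at $\xi+mz$. This is
impossible, since both have finitely many poles.
\end{proof}

\begin{lm}
\label{laurent}
The function $F$ is a Laurent polynomial in $x,y,z$.
\end{lm}

\begin{proof}
Let $\Pi$ be the finite set of primitive vectors $(a,b,c)\in\Z^3$ for which
$F$ has a pole along $ax+by+cz=0$. If $a\neq0$, then $E$ is regular along
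this plane by Lemma \ref{even}, so $F(-x,y,z)$ has a pole there too. Hence
$\Pi$ is preserved by $a\mapsto-a$. Since $F$ is symmetric, $\Pi$ is
preserved by all permutations and sign changes.

If $\Pi$ is nonempty, choose $(a,b,c)\in\Pi$ with $a,b,c\geq0$ and with the
norm $|a|+|b|+|c|$ maximal. One of the last three terms of \eqref{A} must
also have a pole along $ax+by+cz=0$. After permuting the variables, we may
assume $F(-x,y-x,z-x)$ does. The identity
$$ax+by+cz=-(a+b+c)(-x)+b(y-x)+c(z-x)$$
then shows $(-a-b-c,\,b,\,c)\in\Pi$. This vector has norm $a+2b+2c$, so
maximality forces $b=c=0$ and $a=1$. Every vector of $\Pi$ therefore has
norm 1.
\end{proof}

\begin{lm}
\label{simple}
The function $xyz\,F$ is a polynomial.
\end{lm}

\begin{proof}
By Lemma \ref{laurent}, the last two terms of \eqref{A} are regular along
$x=0$. Hence, so is the sum of the first two. After subtracting $E$ and
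replacing $x$ by $-x$, we find that
\begin{equation}
\label{diff}
F(x,y+x,z+x)-F(x,y,z)
\end{equation}
is regular along $x=0$.

Suppose $F$ has a pole of order $N\geq2$ along $x=0$, with leading term
$x^{-N}f(y,z)$. The function $f\neq 0$ is symmetric and homogeneous of
degree $N$. The coefficient of $x^{1-N}$ in the Laurent expansion of
\eqref{diff} is $(\partial_y+\partial_z)f$, and it must vanish. So $f$ is a
constant multiple of $(y-z)^N$, and the symmetry of $f$ implies $N$ is even.
But then $E$ has leading term $2x^{-N}f$, contrary to Lemma \ref{even}.

The pole along $x=0$ is thus at most simple. By symmetry, the same holds
along $y=0$ and $z=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{simple}, $s_1s_2s_3F_n$ is a homogeneous cubic polynomial. By
Lemma \ref{div} below, the measure of every nonempty partition vanishes along
$s_1+s_2=0$, and hence so does $F_n$. The cubic is symmetric, so it is
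divisible by all three forms $s_i+s_j$. Therefore,
$$\log\bW=\rho(s)\,C(q)$$
for a series $C\in\Q[[q]]$. On the plane $s_1+s_2+s_3=0$, we have $\rho=-1$,
and Lemma \ref{cy} below gives
$$\bW=\sum_\pi(-q)^{|\pi|}=M(-q).$$
Hence $C=-\log M(-q)$. \qed

\vspace{10pt}
The two remaining Lemmas are direct calculations with \eqref{defv}. Let
$\delta=(1,1,1)$.

\begin{lm}
\label{cy}
The coefficients $\bv_{j\delta}$ vanish for all $j\in\Z$. The measure
$\bw(\pi)$ is regular along $s_1+s_2+s_3=0$ and restricts there to
$(-1)^{|\pi|}$.
\end{lm}

\begin{proof}
Since $\bar P=-P/\kappa$, we have
$$\bV_\pi=Q\cdot\overline{(1-PQ)}-\bar Q/\kappa .$$
The complement $\pi^c=\Z^3_{\geq0}\setminus\pi$ is upward closed, so all
exponents of the polynomial
$$1-PQ=P\sum_{l\in\pi^c}t^l$$
lie in $\pi^c$. No difference $k-l$ with $k\in\pi$ and $l\in\pi^c$ lies in
$\Z^3_{\geq0}$, and neither does any exponent of $\bar Q/\kappa$. Hence
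$\bv_{j\delta}=0$ for $j\geq0$.

Expanding $P$ gives $\bV_\pi=H-\bar H/\kappa$, where
$$H=Q+Q\bar Q\,(t_1^{-1}+t_2^{-1}+t_3^{-1}-1)=\sum_kh_k\,t^k .$$
Thus $\bv_k=h_k-h_{-k-\delta}$. The vanishing just proven says
$h_{j\delta}=h_{-(j+1)\delta}$ for $j\geq0$. It follows that
$\bv_{j\delta}=0$ for all $j$ and that $\sum_{j\in\Z}h_{j\delta}$ is even.
We may now write
$$\bw(\pi)=\prod_{k\notin\Z\delta}
\left(\frac{(s,-k-\delta)}{(s,k)}\right)^{h_k}.$$
Each fraction restricts to $-1$ on the plane $(s,\delta)=0$. The sum of the
exponents has the parity of $H(1,1,1)=|\pi|+2|\pi|^2$.
\end{proof}

\begin{lm}
\label{div}
If $\pi$ is nonempty, $\bw(\pi)$ vanishes along $s_1+s_2=0$.
\end{lm}

\begin{proof}
Set $t_2=t_1^{-1}$ throughout. The order of vanishing $\mu$ of $\bw(\pi)$
along $s_1+s_2=0$ is then minus the constant term of $\bV_\pi$. The constant
term $a$ of $Q$ is at least 1, since $0\in\pi$. Let
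$$G=(1-t_1)(1-t_3)\,Q=\sum_{i,j}g_{ij}\,t_1^it_3^j .$$
From \eqref{defv}, we find
$$\bV_\pi+\overline{\bV}_\pi=(1-t_3)\,Q+(1-t_3^{-1})\,\bar Q-G\bar G .$$
As $Q$ contains no negative powers of $t_3$, the constant terms give
$$2\mu=\sum_{i,j}g_{ij}^2-2a .$$
Divide $\Z^2$ into four quadrants according to whether $i\leq0$ and whether
$j\leq0$. The sum of the $g_{ij}$ over the quadrant $i,j\leq0$ telescopes to
$a$. Every row and column of $(g_{ij})$ sums to zero, so the sum over each
quadrant is $\pm a$. Since the $g_{ij}$ are integers,
$$\sum g_{ij}^2\geq\sum|g_{ij}|\geq4a .$$
Hence $\mu\geq a\geq1$.
\end{proof}

\section{Toric 3-folds}
\label{toric}

\subsection{The absolute theory}

Let $X$ be a nonsingular, projective, toric 3-fold.

\begin{tm}
\label{abs}
$\bZ_{DT}(X;q)_0=M(-q)^{\int_Xc_3(T_X\otimes K_X)}$.
\end{tm}

\begin{proof}
The weights of $T_X\otimes K_X$ at $X_\alpha$ are the three forms
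$-s_i^\alpha-s_j^\alpha$ with $i<j$. Bott's formula therefore gives
$$\int_Xc_3(T_X\otimes K_X)=-\sum_\alpha\rho(s^\alpha).$$
Now substitute Theorem \ref{main} in \eqref{loc}.
\end{proof}

\subsection{The relative theory}

Let $S\subset X$ be a nonsingular toric divisor. Write $T_X[-S]$ for the
logarithmic tangent bundle and $K_X[S]$ for the logarithmic canonical bundle.
The relative moduli spaces are constructed in \cite{LW}; distinct components
of $S$ are expanded independently. In degree 0, the spaces are proper of
virtual dimension 0 and define a series $\bZ_{DT}(X/S;q)_0\in\Q[[q]]$.

We need the relative form of the virtual localization formula, see \cite{GV}
and, for ideal sheaves, \cite{MNOP2,OP}:
\begin{equation}
\label{relloc}
\bZ_{DT}(X/S;q)_0=\prod_{X_\alpha\notin S}\bW(s^\alpha)\cdot\prod_D\bW_D ,
\end{equation}
where $D$ runs over the components of $S$. To describe $\bW_D$, choose a
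splitting $\T=\T^1\times\T^2$ in which $\T^1$ fixes $D$ pointwise. Let $\tau$
be the weight of $\T^1$ on the normal bundle $N_{D/X}$. Then
$$\bW_D=1+\sum_{n\geq1}q^n\int_{[R_n]^{vir}}\frac{1}{\tau-\psi}\,.$$
Here, $R_n$ is the rubber moduli space of $n$ points on
$\proj(N_{D/X}\oplus\oh)$, and $\tau-\psi$ is the class of the line which
smooths the junction of the rubber with $X$. The class $\psi$ and the
integral are $\T^2$-equivariant and do not involve $\tau$. We will use only
that $\bW_D$ is independent of the other components of $S$ and that, in each
order in $q$,
\begin{equation}
\label{limit}
\bW_D=1+O(1/\tau).
\end{equation}

\begin{tm}
\label{rel}
$\bZ_{DT}(X/S;q)_0=M(-q)^{\int_Xc_3(T_X[-S]\otimes K_X[S])}$.
\end{tm}

\begin{proof}
At a fixed point $X_\gamma\in S$, let $s_1^\gamma$ be the normal weight. The
bundle $T_X[-S]$ has weights $0,s_2^\gamma,s_3^\gamma$ there, and $K_X[S]$
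has weight $-s_2^\gamma-s_3^\gamma$. By Bott's formula, the exponent in the
Theorem equals
$$c(S)=-\sum_{X_\alpha\notin S}\rho(s^\alpha)-\sum_De_D,\qquad
e_D=\sum_{X_\gamma\in D}\frac{s_2^\gamma+s_3^\gamma}{s_1^\gamma}\,.$$
Theorem \ref{main} and \eqref{relloc} then yield
\begin{equation}
\label{last}
\bZ_{DT}(X/S;q)_0\cdot M(-q)^{-c(S)}=\prod_D\bW_D\,M(-q)^{e_D}.
\end{equation}

Apply \eqref{last} first with $S$ replaced by a single component $D$. The
left side is independent of $\tau$. The weights $s_1^\gamma-\tau$,
$s_2^\gamma$, and $s_3^\gamma$ are also independent of $\tau$, so
$e_D=O(1/\tau)$. By \eqref{limit}, the right side tends to 1 as
$\tau\to\infty$. Hence
$$\bW_D\,M(-q)^{e_D}=1$$
for every $D$. Equation \eqref{last} for $S$ now gives the Theorem.
\end{proof}

\end{document}
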